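\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Topological recursion for all strata of ribbon graphs]{Topological recursion for volumes of all strata of ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

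\begin{abstract}
We prove a topological recursion for the volumes of spaces of metric ribbon graphs with arbitrary vertex valencies. For odd valencies it is the Eynard--Orantin recursion on the curve $x=V'(z)/2z$, $y=z^2$, where $V$ records the valencies. Even valencies contribute one further explicit term. We also give an integral recursion for the volumes, and extend the result to the Kontsevich matrix model with polynomial potential, including the quartic model in all genera.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich \cite{Ko} identified $\psi$-class intersection numbers with the coefficients of the volume of a space of trivalent metric ribbon graphs. Bennett, Cochran, Safnuk and Woskoff \cite{BCSW} found a recursion of Mirzakhani type for this volume, and showed that its Laplace transform is the Eynard--Orantin recursion \cite{EO} for the Airy curve. Trivalent graphs, however, form only the open stratum of the ribbon graph complex. The strata with odd valencies are the Witten--Kontsevich cycles, whose volumes enter the Masur--Veech volumes of quadratic differentials \cite{DGY}. When even valencies occur, the volumes are no longer polynomial.

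We prove a recursion for all strata at once. For a partition $\kappa$, let $\Vol^\kappa_{g,n}(L_1,\dots,L_n)$ be the volume of the space of metric ribbon graphs of genus $g$ with valencies $\kappa$ and perimeters $L_i$. Univalent vertices are allowed. Give a $k$-valent vertex the weight $s_k$, with $s_2=0$ and $s_k=0$ for $k>d$, where $d\ge3$. Write $s_\kappa=\prod s_{\kappa_i}$, and put
\[
V(z)=\sum_{k=1}^d \frac{s_k}{k}z^k,\qquad
W_{g,n}(\lambda)=\sum_\kappa s_\kappa\int_{\RR_+^n}e^{-\sum\lambda_iL_i}\Vol^\kappa_{g,n}(L)\prod L_i\,dL_i .
\]
The spectral curve and the initial conditions are
\begin{gather}
x=\frac{V'(z)}{2z},\qquad y=z^2, \label{eq:curve}\\
\omega_{0,1}=y\,dx,\qquad
\omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2}+\frac{dz_1dz_2}{(z_1+z_2)^2}. \label{eq:initial}
\end{gather}
Throughout, $I=\{1,\dots,n\}$.

\begin{theorem}\label{thm:main}
Suppose that $s_1s_d\ne0$ and that the zeros of $dx$ are simple. For $2g-2+n>0$, the differential
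\[
\omega_{g,n}=W_{g,n}(x(z_1),\dots,x(z_n))\prod dx(z_i),
\]
defined for $z_i$ near $0$ with $\operatorname{Re}x(z_i)$ large, is rational. For $2g-1+n>0$,
\begin{equation}\label{eq:main}
\begin{split}
\omega_{g,n+1}(z_0,z_I)={}&\sum_{dx(\beta)=0}\Res_{q=\beta}
\frac{\frac{dz_0}{z_0-q}-\frac{dz_0}{z_0-\bar q}}{2\,(y(q)-y(\bar q))\,dx(q)}
\Bigl(\omega_{g-1,n+2}(q,\bar q,z_I)\\
&\qquad+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ J\sqcup J'=I}}
\omega_{g_1,|J|+1}(q,z_J)\,\omega_{g_2,|J'|+1}(\bar q,z_{J'})\Bigr)\\
&-\sum_{j\in I}\Res_{q=z_j}\frac{dz_0}{z_0+q}\,\cR^1_{g,n+1}(q,z_I).
\end{split}
\end{equation}
Here $\bar q$ is the point conjugate to $q$ near $\beta$, and the primed sum omits $\omega_{0,1}$. The form $\cR^1_{g,n+1}$ is the explicit expression \eqref{eq:R} in differentials of lower complexity.

If $V$ is odd, then $\cR^1=0$, and \eqref{eq:main} is the Eynard--Orantin recursion with Bergman kernel $\omega_{0,2}$, taken at one point of each pair $\pm\beta$. If $V$ is not odd, then no Eynard--Orantin recursion with finitely many simple branch points produces $\omega_{0,3}$.
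\end{theorem}

Since $W_{g,n}$ is a power series in $s$, the hypotheses exclude no stratum. The theorem of \cite{BCSW} is the coefficient of $s_1^0$ for $V=s_1z+\sqrt2\,z^3/3$.

The volumes themselves also obey an integral recursion. Let $\Vol^\bullet(L_I;s)$ be the sum of $s_\kappa\Vol^\kappa$ over all $\kappa$ and all genera, with disconnected graphs allowed. A component may be a circle without vertices, of volume $\delta(L_i-L_j)/L_i$. Define the polynomial $\Theta$ by
\[
\Theta(z^2)=V(z)+V(-z).
\]

\begin{theorem}\label{thm:integral}
Put $a=\frac12(L_0/p+p)$ and $b=\frac12(L_0/p-p)$. Let $s'_k=s_k+2(b^{-k}-a^{-k})$ for odd $k$, expanded at $p=0$, and let $s'_k=s_k$ for even $k$. Then
\begin{equation}\label{eq:integral}
\begin{split}
&L_0\Vol^\bullet(L_0,L_I;s)=\frac{L_0}{2}\,[p^2]\,e^{V(a)-V(b)}\Vol^\bullet(L_I;s')\\
&\quad+\sum_{\substack{\emptyset\ne J\subset I\\ m\ge0}}\frac1{m!}\int_{\RR_+^m}
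\frac{\delta\bigl(\sum_JL_j-L_0-\sum\ell_i\bigr)}{\prod_JL_j}\,K(L_J,\ell)\Vol^\bullet(\ell,L_{I\setminus J};s)\,d\ell,
\end{split}
\end{equation}
where
\[
K(r_1,\dots,r_k)=e^{\Theta(\partial_w+L_0/2)-\Theta(\partial_w-L_0/2)}\,\frac1w\prod_{i=1}^k2\sinh\frac{wr_i}{2}\,\bigg|_{w=0}.
\]
Together with $\Vol^\bullet(\emptyset;s)=1$, this determines the volume of every stratum.
\end{theorem}

Summing over unmarked boundaries gives the correlators of the Kontsevich matrix model with potential $V$ and an external field. In Theorem~\ref{thm:field} we determine their spectral curve and show that \eqref{eq:main} still holds, with one more explicit residue when $V$ is even. For $V=s_4z^4/4$ and small coupling, this proves in every genus the conjecture of Branahl, Hock and Wulkenhaar \cite{BHW} that the quartic model obeys blobbed topological recursion \cite{BS}.

The trivalent recursion has been derived from a Mirzakhani--McShane identity \cite{ABC} and extended to non-orientable graphs \cite{CGGO}. For odd valencies, the volumes can be reduced to ordinary intersection numbers by the algorithm of \cite{DFIZ}. An Eynard--Orantin theory for these strata was anticipated in the introduction of \cite{BCSW}, but we know of no published one. For even valencies, Barazer \cite{Ba} proved recursions for graphs with bipartite dual. Hock and Wulkenhaar \cite{HW0,HW1} solved the quartic model in genus at most one. Hock, Lindner and Wulkenhaar \cite{HLW} recently proposed a solution in all genera, which they leave as a conjecture in higher genus. They also obtain a duality for arbitrary $V$, on a curve which remains implicit. We have not compared our formula term by term with their proposal.

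Several of our tools come from earlier work.
\begin{itemize}
\item The bidifferential \eqref{eq:initial} occurs in \cite{BHW} and in the equivariant recursion of \cite{GKL}.
\item The eigenvalue integral in Lemma~\ref{lem:insert} is used in \cite{BW}, and Feynman rules with divided differences in \cite{BCEG}.
\item The forms $\WW$, their relation to Gaussian integrals and to loop equations, and the twist in Proposition~\ref{prop:twist} belong to the theory of $x$--$y$ and symplectic duality \cite{ABDKS1,ABDKS2,ABDKS3,BDKS}. Equivariant versions appear in \cite{HLW,ABDKS4}.
\item For the quartic model, the use of a reflection identity is due to \cite{HW0,HLW}. Our use of the odd part of $x$ in Section~\ref{sect:field} was suggested by \cite{HLW}.
\end{itemize}
The point which makes these tools apply to every $V$ is the presence of univalent vertices. They move the saddle point of the matrix integral away from the zero matrix, and make the spectral curve irreducible.

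Section~\ref{sect:background} fixes the notation and defines $\cR^1$. In Section~\ref{sect:local} we compute the effect of adding one boundary. Theorem~\ref{thm:main} is proved in Section~\ref{sect:recursion} and Theorem~\ref{thm:integral} in Section~\ref{sect:integral}. Section~\ref{sect:field} treats the matrix model.

\section{Background}\label{sect:background}

\subsection{Strata of the ribbon graph complex}
Let $\Gamma$ be a connected ribbon graph of genus $g$ with $n$ labelled boundaries. The perimeters define a linear map from the cone of edge lengths to $\RR_+^n$. We push Lebesgue measure forward by this map, divide by $|\Aut\Gamma|$, and sum over all $\Gamma$ with valencies $\kappa$. The result is the measure $\Vol^\kappa_{g,n}(L)\,dL$.

If $\kappa$ has $v$ parts, all odd, then $2^{v/2}\Vol^\kappa_{g,n}$ is the symplectic volume of the stratum in the normalization of \cite{BCSW}. It equals
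\[
\sum\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_\kappa\prod\frac{L_i^{2d_i}}{2^{d_i}d_i!},
\]
where the brackets are integrals of $\psi$-classes over the Witten--Kontsevich cycle \cite{Ko,DGY}.

The Laplace transform of $\sum s_\kappa\Vol^\kappa_{g,n}$ is
\begin{equation}\label{eq:F}
F_{g,n}(\lambda)=\sum_\Gamma\frac{s_{\kappa(\Gamma)}}{|\Aut\Gamma|}\prod_{\text{edges }e}\frac1{\lambda_e+\lambda_e'},
\end{equation}
where $\lambda_e,\lambda'_e$ belong to the two sides of $e$. Thus $W_{g,n}=(-1)^n\partial_1\cdots\partial_nF_{g,n}$. We include in $F_{0,2}$ the term $-\log(\lambda_1+\lambda_2)$, which represents the circle.

The number of rooted ribbon graphs of genus $g$ with $m$ edges is $O_g(13^m)$ \cite{BC}. Hence \eqref{eq:F} converges when $s$ is small or all $\operatorname{Re}\lambda_i$ are large.

\subsection{The terms of the recursion}\label{sect:terms}
Let $\iota(z)=-z$, and let $x,y$ be rational functions with
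\begin{equation}\label{eq:sym}
\iota^*y=y,\qquad x+\iota^*x=\Theta'(y).
\end{equation}
The curve \eqref{eq:curve} has this property. Note that $\Theta=0$ if $V$ is odd, and $\deg\Theta\ge2$ otherwise.

For a one-form $\eta=\sum_rL^r\eta_r$ depending polynomially on $L$, put
\[
\cD_x\eta=\sum_r\Bigl(-d\,\frac1{dx}\Bigr)^r\eta_r .
\]
Since $L\eta+d(\eta/dx)=(d+L\,dx)(\eta/dx)$, we have the following rule.
\begin{itemize}
\item[(D)] $\cD_x$ annihilates every form $(d+L\,dx)h$ with $h$ polynomial in $L$, and $\eta-\cD_x\eta$ is such a form.
\end{itemize}
So $e^{Lx}\eta$ and $e^{Lx}\cD_x\eta$ have the same residues. In particular, if $x$ and $\eta$ are holomorphic at $\beta$, then $\Res_\beta x^k\cD_x\eta=0$ for all $k\ge0$. We apply $\cD_x$ termwise to series in $\hbar$.

Given symmetric differentials $\omega_{g,n}$ satisfying \eqref{eq:initial}, define $z^\pm$ near $z$ by $x(z^\pm)=x(z)\pm\hbar w/2$. For $J\subset I$ put
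\[
T_J=\sum_{g\ge0,\;k\ge1}\frac{\hbar^{2g-2+k}}{k!}\int_{z^-}^{z^+}\!\!\cdots\int_{z^-}^{z^+}\omega_{g,k+|J|}(\,\cdot\,,\dots,\,\cdot\,,z_J).
\]
When both arguments of $\omega_{0,2}$ are integrated, we first subtract $dx\,dx'/(x-x')^2$. Summing over the set partitions $\pi$ of $I$, let
\[
\WW_{n+1}=\frac{dx}{w}\Bigl(e^{T_\emptyset-wy}\sum_\pi\prod_{J\in\pi}T_J-\delta_{n,0}\Bigr).
\]
For $(g,n)\ne(0,0)$, the coefficient of $\hbar^{2g}$ is a polynomial in $w$ with constant term $\omega_{g,n+1}(z,z_I)$. Its other coefficients involve only $\omega_{g',n'}$ with $2g'-2+n'<2g-1+n$.

Finally, for a constant $c$, set
\begin{gather*}
\theta_L(u)=\frac{\Theta(u+\hbar L/2)-\Theta(u-\hbar L/2)}{\hbar},\qquad x_c=x-c\,\Theta'(y),\\
\cA_c=\exp\bigl(cL\Theta'(y)-c\,\theta_L(y+\partial_w)\bigr).
\end{gather*}
Every term in the exponent contains $\partial_w$ or $\hbar^2$. Therefore $\cA_c$ preserves series in $\hbar$ whose coefficients are polynomials in $L$ and $w$. Define
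\begin{equation}\label{eq:R}
\sum_g\hbar^{2g}\,\cR^c_{g,n+1}=\cD_{x_c}\Bigl((\cA_c-1)\WW_{n+1}-\delta_{n,0}\frac{\cA_c(1)-1}{L}\,dy\Bigr)\Big|_{w=0}.
\end{equation}
For the same reason, $\cR^c_{g,n+1}$ involves only differentials of lower complexity than $\omega_{g,n+1}$. It vanishes when $V$ is odd.

\subsection{Formal Gaussian integrals}
Near a nondegenerate critical point of $S$, the formal integral $\int e^{-S/\hbar}G$ is the series given by Laplace's method. One expands $G$ and the non-quadratic part of $S$, and applies Wick's rule. Apart from the usual prefactor, its coefficients are universal polynomials in the Taylor coefficients and the inverse Hessian. Hence change of variables, Fubini's theorem, integration by parts and differentiation in parameters all carry over from convergent real integrals.

We write $\EE^a_z[G(a)]$ for the formal integral of $e^{(V(a)-x(z)a^2)/\hbar}G(a)\,da$ at $a=z$, normalized to be $G(z)+O(\hbar)$. The same operation with $\hbar$ replaced by $-\hbar$ is denoted $\overline\EE{}^a_z$.

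\section{Local structure}\label{sect:local}

In this section $x,y$ are given by \eqref{eq:curve}, and $s_1s_d\neq0$. Let $V'[z_1,\dots,z_k]$ denote the divided difference of $V'$, and put
\[
Q(z_1,z_2)=x(z_1)+x(z_2)-V'[z_1,z_2]=-\frac{(x(z_1)-x(z_2))(z_1+z_2)}{z_1-z_2}.
\]
For $2g-2+n>0$, let $f_{g,n}(z_1,\dots,z_n)$ be the following finite sum over graphs of type $(g,n)$ with all valencies at least $3$. Boundary $i$ carries the variable $z_i$. An edge has weight $1/Q$, evaluated at its two sides. A vertex has weight $V'[\cdots]$, evaluated at its corners. The product of the weights is divided by $|\Aut\Gamma|$.

\begin{lemma}\label{lem:prune}
Let $\lambda_i=x(z_i)$, with $z_i$ on the branch $z\sim s_1/2\lambda$.
\begin{enumerate}
\item $F_{0,1}=V(z)-\lambda z^2$, $F_{0,2}=-\log Q$, and $F_{g,n}=f_{g,n}$ for $2g-2+n>0$.
\item For generic $z_2,\dots,z_n$, the rational function $f_{g,n}$ is holomorphic in $z_1$ at $0$, $\infty$ and $z_2,\dots,z_n$.
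\end{enumerate}
\end{lemma}

\begin{proof}
(1) The generating series of planted trees inside one boundary solves $z=V'(z)/2\lambda$. Cutting a marked edge of a tree shows that $-\partial_\lambda F_{0,1}=z^2$, which gives $F_{0,1}$.

In any other graph, prune all trees. A remaining $k$-valent vertex acquires the weight $\sum_ms_mh_{m-k}(z_{i_1},\dots,z_{i_k})=V'[z_{i_1},\dots,z_{i_k}]$, where $h_m$ is the complete symmetric polynomial. Chains of bivalent vertices sum to $1/Q$, and closed chains sum to $-\log Q$.

(2) All weights are holomorphic at $z_1=0$ and $z_1=z_j$. As $z_1\to\infty$, an edge on boundary $1$ is $O(z_1^{2-d})$ and a vertex on it is $O(z_1^{d-3})$. These edges and vertices form a graph without univalent vertices, so there are at least as many edges as vertices. Hence $f_{g,n}\to0$.
\end{proof}

We set $f_{0,1}=V-xz^2$ and $f_{0,2}=\log\frac{z_1-z_2}{z_1+z_2}$. Then $\omega_{g,n}=(-1)^nd_1\cdots d_nf_{g,n}$ in all cases, so the $\omega_{g,n}$ are rational.

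Let $\nu=\sum m_j\delta_{z_j}$ with complex multiplicities $m_j$, and let $\phi$ be holomorphic near the $z_j$. Define $\log Z(\nu;\phi)$ to be $\sum m_j\phi(z_j)$ plus a sum over connected graphs as above, with three changes.
\begin{itemize}
\item Each boundary is coloured by some $z_j$ and has weight $m_j$.
\item Special vertices of any positive valency are allowed, with weight $\phi'[\cdots]$.
\item Each edge has a factor $\hbar$, and each ordinary vertex a factor $\hbar^{-1}$.
\end{itemize}
Each power of $\hbar$ comes from finitely many graphs. Put $\phi_a(\tau)=\log\frac{a-\tau}{a+\tau}$.

\begin{lemma}\label{lem:insert}
For generic $z$ and $z_j$,
\begin{align*}
e^{\sum m_j\phi_z(z_j)}Z(\nu+\delta_z;\phi)&=\EE^a_z\bigl[e^{\phi(a)}Z(\nu;\phi+\phi_a)\bigr],\\
e^{-\sum m_j\phi_z(z_j)}Z(\nu-\delta_z;\phi)&=\overline\EE{}^b_z\bigl[e^{-\phi(b)}Z(\nu;\phi-\phi_b)\bigr].
\end{align*}
\end{lemma}

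\begin{proof}
Take $s$ real with $s_1>0$. Take $z_1,\dots,z_N$ distinct, positive and small, and let all $m_j=1$. With $\Lambda=\operatorname{diag}(x(z_j))$, consider
\[
\int_{0<H<1}e^{\tr\phi(H)}\,e^{-\tr(\Lambda H^2-V(H))/\hbar}\,dH
\]
over Hermitian matrices. The action is strictly convex, with minimum at $\operatorname{diag}(z_j)$. Its Hessian has coefficients $Q(z_i,z_j)$, and its higher terms are divided differences of $V'$. By Wick's theorem, the normalized Laplace expansion of the integral is $Z(\nu;\phi)$.

Now pass to the eigenvalues $a_j$ of $H$. The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} says that the average of $e^{\tr AUBU^{-1}}$ over unitary $U$ is a constant times $\det(e^{A_iB_j})/\prod_{i<j}(A_i-A_j)(B_i-B_j)$. Apply it to $\Lambda$ and $H^2$, multiply by the Jacobian $\prod_{i<j}(a_i-a_j)^2$, and expand the determinant. Comparing normalized expansions gives
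\[
Z(\nu;\phi)\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}
=\EE^{a_1}_{z_1}\cdots\EE^{a_N}_{z_N}\Bigl[\prod_je^{\phi(a_j)}\prod_{i<j}\frac{a_i-a_j}{a_i+a_j}\Bigr].
\]
The cases $N+1$ and $N$ together give the first identity when all $m_j=1$. It extends to complex $s$ and $z_j$ by analytic continuation.

After division by $e^{\sum m_j(\phi+\phi_z)(z_j)}$, each coefficient of $\hbar$ is polynomial in the $m_j$ and holomorphic across $z_i=z_j$. Letting points collide gives the identity for positive integers $m_j$, and hence for all $m_j$.

Euler's formula shows that $Z$ is unchanged by $(\nu,\phi,\hbar)\mapsto(-\nu,-\phi,-\hbar)$. This turns the first identity into the second.
\end{proof}

For two points $z^\pm$, define
\begin{multline*}
\cE=e^{(f_{0,1}(z^-)-f_{0,1}(z^+))/\hbar}\,\frac{Q(z^-,z^+)}{\sqrt{Q(z^-,z^-)Q(z^+,z^+)}}\\
\times e^{\sum m_j(\phi_{z^-}-\phi_{z^+})(z_j)}\,\frac{Z(\nu+\delta_{z^-}-\delta_{z^+};0)}{Z(\nu;0)},
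\end{multline*}
with the root chosen so that $\cE=1$ on the diagonal. When $x(z^\pm)=x(z)\pm\hbar w/2$, put
\[
\WW=\frac{e^{-wy}\cE-1}{w}\,dx .
\]
We have $d_1d_2(-\log Q)=\omega_{0,2}-dx_1dx_2/(x_1-x_2)^2$. Expanding $\log\cE$ therefore shows that
\begin{equation}\label{eq:extract}
(-1)^nd_1\cdots d_n[m_1\cdots m_n]\,\WW=\hbar^n\WW_{n+1}.
\end{equation}

Next define
\[
M(a,b)=\frac{Z(\nu;\phi_a-\phi_b)}{Z(\nu;0)},\qquad
\cK=e^{(V(a)-V(b))/\hbar}\,\frac{(a+b)^2}{4ab}\,M(a,b).
\]
Substituting $a,b=\sqrt{z^2\pm\hbar L/2}$ and expanding in $\hbar$, we can write
\[
\cK=e^{Lx}(1+L\cG).
\]
Each coefficient of $\cG$ is polynomial in $L$ and the $m_j$. It is rational in $z$, with poles only at $0$, $\infty$ and $\pm z_j$. Since $\phi_{-a}=-\phi_a$, we also have
\begin{equation}\label{eq:Ksym}
\iota^*\cK(L)=e^{\theta_L(y)}\cK(-L).
\end{equation}

\begin{proposition}\label{prop:dual}
$e^{wy}\WW=-\cD_x\bigl(e^{wy}\cG\,dy\bigr)$.
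\end{proposition}

\begin{proof}
Let $z^\pm$ be generic and $\lambda^\pm=x(z^\pm)$. The two parts of Lemma~\ref{lem:insert}, applied in turn, give
\[
\frac{z^-+z^+}{z^--z^+}\,e^{\sum m_j(\phi_{z^-}-\phi_{z^+})(z_j)}\,\frac{Z(\nu+\delta_{z^-}-\delta_{z^+};0)}{Z(\nu;0)}
=\EE^a_{z^-}\overline\EE{}^b_{z^+}\Bigl[\frac{a+b}{a-b}M(a,b)\Bigr].
\]
Restore the Gaussian prefactors and change variables to $u=a^2$, $v=b^2$. With constants $C,C'$ depending only on $\hbar$, we get
\begin{align*}
\cE&=C\,(\lambda^+-\lambda^-)\iint e^{(\lambda^+v-\lambda^-u)/\hbar}\,\frac{\cK}{u-v}\,du\,dv\\
&=C'\iint e^{(\lambda^+v-\lambda^-u)/\hbar}\,\frac{(\partial_u+\partial_v)\cK}{u-v}\,du\,dv,
\end{align*}
where the second line follows by integration by parts. Since $\cK=1$ for $a=b$, the last integrand is holomorphic there. The last formula therefore remains true near $z^+=z^-$.

Put $\lambda^\pm=\lambda\pm\hbar w/2$ and $u,v=y\pm\hbar L/2$. Then $(\lambda^+v-\lambda^-u)/\hbar=wy-\lambda L$ and $\partial_u+\partial_v=\partial_y$. In the coordinates $x$ and $u-v$, the quadratic part of the exponent is $L(x-\lambda)$. Integration by parts shows that $\iint e^{L(x-\lambda)}L^rh(x)\,dx\,dL$ is a fixed constant times $(-\partial_\lambda)^rh(\lambda)$. Hence
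\begin{equation}\label{eq:Edx}
\cE\,dx=\cD_x\bigl(e^{wy-Lx}\,d\cK/L\bigr),
\end{equation}
the constant being fixed by the value $\cE=1$ at $w=0$. Finally,
\[
e^{wy-Lx}\,d\cK/L=e^{wy}dx+(d+L\,dx)(e^{wy}\cG)-w\,e^{wy}\cG\,dy,
\]
and the middle term is annihilated by $\cD_x$.
\end{proof}

For a constant $c$, define $\cG_c$ and $\WW^c$ by
\begin{gather}
e^{-c\theta_L(y)}\cK=e^{Lx_c}(1+L\cG_c),\notag\\
e^{wy}\WW^c=\cD_{x_c}\Bigl(e^{wy}\Bigl(\cA_c\WW-\frac{\cA_c(1)-1}{L}\,dy\Bigr)\Bigr).\label{eq:Wc}
\end{gather}
Under \eqref{eq:extract}, the value of $\WW^c$ at $w=0$ generates the forms $\omega_{g,n+1}+\cR^c_{g,n+1}$.

\begin{proposition}\label{prop:twist}
We have $e^{wy}\WW^c=-\cD_{x_c}(e^{wy}\cG_c\,dy)$. Moreover $\WW^1=-\iota^*\WW$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dual} and (D),
\begin{equation}\label{eq:exact}
e^{Lx+wy}(\WW+\cG\,dy)=d\bigl(e^{Lx+wy}h\bigr),
\end{equation}
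where each coefficient of $h$ is polynomial in $L$ and $w$. The operator $e^{-c\theta_L(\partial_w)}$ commutes with $d$, and sends $e^{Lx+wy}h$ to $e^{Lx_c+wy}\cA_ch$. Applying it to \eqref{eq:exact} shows that $\cD_{x_c}$ annihilates $e^{wy}(\cA_c\WW+\cA_c(1)\cG\,dy)$. The first claim follows, because
\[
\cG_c=\frac{\cA_c(1)-1}{L}+\cA_c(1)\cG .
\]

For $c=1$, equations \eqref{eq:sym} and \eqref{eq:Ksym} give $x_1=-\iota^*x$ and $\cG_1(L)=-\iota^*\cG(-L)$. Since $\cD_{-x}\eta(L)=\cD_x\eta(-L)$, the second claim follows from the first and Proposition~\ref{prop:dual}.
\end{proof}

\section{Recursion formula}\label{sect:recursion}

We first isolate the properties which imply the recursion.

\begin{lemma}\label{lem:abstract}
Let $x,y$ satisfy \eqref{eq:sym}. Suppose that every zero $\beta$ of $dx$ is simple and differs from $0$ and $\infty$, and that $y$ is a local coordinate there. Let $\omega_{g,n}$ be symmetric differentials satisfying \eqref{eq:initial}. Suppose that for $2g-1+n>0$:
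\begin{enumerate}
\item[(i)] $\omega_{g,n+1}$ is rational, with poles only where $dx(z_i)=0$ or $z_i+z_j=0$;
\item[(ii)] $\Res_\beta x^ke^{wy}\WW_{n+1}=0$ for all $\beta$ and all $k\ge0$;
\item[(iii)] $\omega_{g,n+1}+\iota^*\omega_{g,n+1}=-\cR^1_{g,n+1}$, where $\iota$ acts on the first variable.
\end{enumerate}
Then \eqref{eq:main} holds. If poles at $z_i=0$ are also allowed, then \eqref{eq:main} holds after adding the principal part at $z_0=0$ to its right side.
\end{lemma}

\begin{proof}
The form $\omega=\omega_{g,n+1}(\,\cdot\,,z_I)$ is the sum of its principal parts $\Res_q\frac{dz_0}{z_0-q}\omega(q)$. It is holomorphic at $z_j$. By (iii), its principal parts at the points $-z_j$ give the last line of \eqref{eq:main}.

Fix $\beta$. Call a form $\eta$ \emph{tame} if $\eta(q)+\eta(\bar q)$ is a holomorphic multiple of $dx$. This is equivalent to $\Res_\beta x^k\eta=0$ for all $k\geq0$. The coefficient of $w^0$ in (ii) says that all the $\omega_{g,n+1}$ are tame. Put
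\[
A(q,q')=\omega_{g-1,n+2}(q,q',z_I)+\sum\omega_{g_1,|J|+1}(q,z_J)\,\omega_{g_2,|J'|+1}(q',z_{J'}),
\]
where the sum now includes $\omega_{0,1}$. The coefficient of $w^1$ in (ii) says that $A(q,q)/dx$ is tame. Here $\omega_{0,2}(q,q)$ is regularized as in $T_J$.

Symmetrize $A$ under conjugation in both variables, and set $q'=q$. By tameness and (i), the result
\[
A(q,q)+A(\bar q,\bar q)+2A(q,\bar q)
\]
is a holomorphic multiple of $dx^2$. This also holds for $(g,n)=(1,0)$, because the double symmetrization of $\omega_{0,2}$ is $2\,dx\,dx'/(x-x')^2$ plus a holomorphic form. Hence $A(q,\bar q)$ is a holomorphic multiple of $dx^2$.

Modulo such multiples, the two terms of $A(q,\bar q)$ containing $\omega_{0,1}$ add up to $-(y(q)-y(\bar q))\,dx(q)\,\omega(q)$. The other terms form the bracket in \eqref{eq:main}. So $\omega$ has the same principal part at $\beta$ as this bracket divided by $(y(q)-y(\bar q))\,dx(q)$. That quotient changes sign under conjugation, which gives the kernel in \eqref{eq:main}.
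\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:dual} at $w=0$ shows that the poles of $\omega_{g,n+1}$ in its first variable lie among the zeros of $dx$ and the points $0,\infty,\pm z_j$. Lemma~\ref{lem:prune} excludes $0$, $\infty$ and $z_j$. By symmetry, this is (i). The same proposition gives (ii), since $\cG\,dy$ is holomorphic at $\beta$. Proposition~\ref{prop:twist} gives (iii). This proves \eqref{eq:main}.

Suppose that $V$ is odd. Then $\cR^1=0$, and by (iii) each $\omega_{g,n+1}$ is odd under $\iota$. The principal parts at $\beta$ and $-\beta$ combine into one residue at $\beta$, with $\frac{dz_0}{z_0-q}$ replaced by $\frac{dz_0}{z_0-q}-\frac{dz_0}{z_0+q}$. The kernel becomes
\[
\frac{\int_{\bar q}^q\omega_{0,2}(z_0,\,\cdot\,)}{2\,(y(q)-y(\bar q))\,dx(q)}.
\]
On small discs around one point of each pair $\pm\beta$, the only pole of $\omega_{0,2}$ is the diagonal one. So this is the Eynard--Orantin recursion.

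Suppose that $V$ is not odd. Then \eqref{eq:R} gives
\[
\cR^1_{0,3}=-d\Bigl(\frac{\Theta''(y)\,\omega_{0,2}(z,z_1)\,\omega_{0,2}(z,z_2)}{dx(z)\,dx(-z)}\Bigr),
\]
which has a triple pole at $z=z_1$. By (iii), $\omega_{0,3}$ has a pole along $z+z_1=0$. It is therefore not a finite sum of products of forms in one variable. But an Eynard--Orantin $\omega_{0,3}$ is such a sum, with one product for each branch point \cite{EO}.
\end{proof}

\subsection*{The trivalent case}
Let $V=s_1z+s_3z^3/3$ and $\zeta=\frac12(s_1/z-s_3z)$, so that $\zeta^2=x^2-s_1s_3$. Conjugation is $\bar z=s_1/(s_3z)$, and it changes the sign of $\zeta$. A direct computation gives
\begin{gather*}
(y(q)-y(\bar q))\,dx=-\frac{4\zeta^2d\zeta}{s_3^2},\qquad
\omega_{0,2}(q,\bar q)=-\frac{d\zeta^2}{4\zeta^2}\Bigl(1-\frac{\zeta^4}{x^4}\Bigr),\\
\omega_{0,2}(q,z_j)-\omega_{0,2}(\bar q,z_j)=\frac{d\zeta\,d\zeta_j}{(\zeta-\zeta_j)^2}+\frac{d\zeta\,d\zeta_j}{(\zeta+\zeta_j)^2}.
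\end{gather*}
Neither the term $\zeta^4/x^4$ nor the conjugation-invariant part of $\omega_{0,2}(q,z_j)$ contributes to the residue. For $s_3=\sqrt2$ we obtain the Airy recursion in $\zeta$, with kernel $d\zeta_0/(2\zeta(\zeta^2-\zeta_0^2)\,d\zeta)$. The weight $s_3^v$ converts our volumes into symplectic ones, and $\zeta=\lambda$ at $s_1=0$. This is the Laplace-transformed form of the theorem of \cite{BCSW}.

\section{Integral recursion}\label{sect:integral}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Fix $L=L_0>0$ and distinct $\lambda_j>0$. Take $s$ small with $s_1s_d\ne0$, and let $z_j\sim s_1/2\lambda_j$ solve $x(z_j)=\lambda_j$. We work modulo the $m_j^2$.

We compute residues order by order in $\hbar$, and then expand them in $s$. By Euler's formula, each monomial in $s$ and $m$ occurs in the resulting identity with a single power of $\hbar$. We therefore put $\hbar=1$ in the notation.

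Regard $\nu$ as a measure in the variable $\lambda$, and let $\cZ(\nu;s)=\exp\sum_{g,n}\frac1{n!}F_{g,n}(\nu,\dots,\nu)$. By Lemma~\ref{lem:prune},
\begin{equation}\label{eq:Ereal}
\cE=\prod_j\Bigl(\frac{\lambda_j-x+w/2}{\lambda_j-x-w/2}\Bigr)^{m_j}\,
\frac{\cZ(\nu+\delta_{x-w/2}-\delta_{x+w/2};s)}{\cZ(\nu;s)} .
\end{equation}
The form $e^{Lx+wy}(dx/w+dy/L)$ is exact. So \eqref{eq:exact} gives, at every point,
\begin{equation}\label{eq:res}
\Res\,e^{Lx}\,\frac{\cE}{w}\,dx=-\Res\,e^{wy}\,\frac{\cK}{L}\,dy .
\end{equation}

Let $v(L)$ be the generating series of connected volumes with one boundary of length $L$, the other boundaries being Laplace transformed against $\nu$. By \eqref{eq:Ereal},
\[
[w^1]\cE=\int_0^\infty Le^{-Lx}v(L)\,dL+\sum_j\frac{m_j}{\lambda_j-x}.
\]
So $Lv(L)$ is minus the sum of the residues of $e^{Lx}[w^1]\cE\,dx$ at $z=0$ and at the $z_j$. By \eqref{eq:res} and the residue theorem,
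\begin{equation}\label{eq:two}
Lv(L)=-\Res_{z=\infty}\frac{\cK\,dy}{L}-\sum_j\Res_{z=-z_j}\frac{\cK\,dy}{L}.
\end{equation}

At $z=\infty$ use the coordinate $p=a-b$. Then $a+b=L/p$ and $dy=-2ab\,dp/p$. We have $\phi_a(\tau)=-2\sum_{k\text{ odd}}\tau^k/(ka^k)$. Pruning as in Lemma~\ref{lem:prune}, but keeping the special vertices, shows that $M(a,b)=\cZ(\nu;s')/\cZ(\nu;s)$. The first term of \eqref{eq:two} is thus
\[
\frac L2\,[p^2]\,e^{V(a)-V(b)}\,\frac{\cZ(\nu;s')}{\cZ(\nu;s)}.
\]

By \eqref{eq:Ksym}, and by \eqref{eq:res} with $-L$ in place of $L$, the second term is
\[
-e^{\theta_L(\partial_w)}\frac1w\sum_j\Res_{x=\lambda_j}e^{-Lx}\cE\,dx\,\Big|_{w=0}.
\]
Insert \eqref{eq:Ereal}. The ratio of the $\cZ$'s adds $m$ boundaries with weight $\frac1{m!}\prod e^{-x\ell_i}\,2\sinh(w\ell_i/2)$. The $j$-th factor of the product is $1+m_j\hat h(\lambda_j-x)$, where $\hat h$ is the Laplace transform of $h(r)=2\sinh(wr/2)/r$. For $r=L+\sum\ell_i$ and $J\ne\emptyset$, the convolution theorem gives, at each order in $w$,
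\[
-\sum_{j\in J}\Res_{x=\lambda_j}e^{-rx}\prod_{i\in J}\hat h(\lambda_i-x)\,dx
=\int\delta\Bigl(\sum_JL_j-r\Bigr)\prod_{j\in J}h(L_j)e^{-\lambda_jL_j}dL_j .
\]
Invert the Laplace transforms in \eqref{eq:two}. Then adjoin the remaining connected components, which cancels the denominators $\cZ(\nu;s)$. This gives \eqref{eq:integral}.

For a fixed monomial in $s$, the sums in \eqref{eq:integral} are finite, since $s_k'-s_k=O(p^{k+2})$ and the operator in $K$ then has finite order. Every volume on the right has either fewer even-valent vertices, or equally many and fewer boundaries. Hence the recursion terminates.
\end{proof}

\subsection*{First volumes}
For one boundary the formula reads $\Vol^\bullet(L;s)=\frac12[p^2]e^{V(a)-V(b)}$. It gives
\[
\Vol^{(3,3)}_{1,1}=\frac{L^2}{96},\qquad \Vol^{(4)}_{1,1}=\frac{L}{16},\qquad \Vol^{(5,1)}_{1,1}=\frac{L^2}{16}.
\]
For two boundaries one finds, for example,
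\[
\Vol^{(5,1,1,1)}_{0,2}=\frac{L_1^2+L_2^2}{16},\qquad \Vol^{(4,1,1)}_{0,2}=\frac{\max(L_1,L_2)}{4}.
\]
Up to normalization, the odd cases agree with \cite{BCSW,DGY}. The even cases are easily confirmed by listing the graphs.

\section{Unmarked boundaries}\label{sect:field}

Fix distinct $E_1,\dots,E_R>0$, interior to a closed disc $\Delta$ in the right half-plane. Let $t=(t_1,\dots,t_R)$ range over a bounded polydisc centred at $0$. Define
\[
\omega^t_{g,n}=(-1)^nd_1\cdots d_n\sum_{k\ge0}\frac1{k!}\sum_{i_1,\dots,i_k}t_{i_1}\cdots t_{i_k}F_{g,n+k}(\lambda_1,\dots,\lambda_n,E_{i_1},\dots,E_{i_k}),
\]
where $\log(\lambda_1-\lambda_2)$ is added to $F_{0,2}$. For $\lambda_i\in\Delta$, the series converges when $s$ is small, uniformly in the choice of $(g,n)$. These are the correlators of the matrix model $\int e^{-\tr(\Lambda H^2-V(H))/\hbar}dH$ in which $\Lambda$ has the eigenvalue $E_i$ with multiplicity $t_i/\hbar$.

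Let $[\,\cdot\,]_a$ denote the principal part at $\xi=a$. The spectral curve is
\begin{equation}\label{eq:XY}
\begin{split}
Y&=\frac{\alpha^2}{\xi^2}+\sum_i\Bigl(\frac{\varrho_i}{\xi+\varepsilon_i}-\frac{\varrho_i}{\xi-\varepsilon_i}\Bigr),\\
X&=\xi+\Bigl[\frac{V'(\sqrt Y)}{2\sqrt Y}\Bigr]_0+\sum_i\bigl[\Theta'(Y)\bigr]_{-\varepsilon_i},
\end{split}
\end{equation}
where $\sqrt Y=\alpha/\xi+\cdots$ near $0$. It satisfies \eqref{eq:sym}. The parameters are fixed by
\begin{equation}\label{eq:params}
X(\varepsilon_i)=E_i,\qquad \varrho_iX'(\varepsilon_i)=t_i,\qquad
\alpha\,[\xi^1]\Bigl(X-\frac{V'(\sqrt Y)}{2\sqrt Y}\Bigr)=0 ,
\end{equation}
where $[\xi^1]$ is a Laurent coefficient at $0$.

The coefficient of $\xi^m$ in a power of $\sqrt Y$ is $\alpha^{-m}$ times a polynomial in $\alpha$. So \eqref{eq:XY} and \eqref{eq:params} are holomorphic at $\alpha=0$. At $s=0$ the equations read $\varepsilon_i=E_i$, $\varrho_i=t_i$, $\alpha=0$. By the implicit function theorem they have a unique nearby solution for small $s$. If $V$ is even, then $\alpha=0$.

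\begin{theorem}\label{thm:field}
Let $s$ be small, and let $s_d$ and all the $t_i$ be nonzero. Suppose that the zeros of $dX$ are simple and are not zeros of $dY$. After the substitution $\lambda_i=X(\xi_i)$, the $\omega^t_{g,n}$ are rational and satisfy \eqref{eq:initial} with $(X,Y,\xi)$ in place of $(x,y,z)$. Moreover:
\begin{enumerate}
\item If $\alpha\ne0$, they satisfy \eqref{eq:main}.
\item If $V$ is even, they satisfy \eqref{eq:main} with the additional term
\[
-\Res_{q=0}\frac{d\xi_0}{\xi_0-q}\,\cR^{1/2}_{g,n+1}(q,\xi_I).
\]
\end{enumerate}
\end{theorem}

For $V=s_4z^4/4$ we get $X=\xi+s_4\sum\varrho_i/(\xi+\varepsilon_i)$, which is the curve of \cite{GHW,BHW}. For small $s_4$, the form $dX$ has two simple zeros near each $-\varepsilon_i$ and no others. They are not zeros of $dY$, because $dX+\iota^*dX=s_4\,dY$. So part (2) applies. If $\alpha=0$ and $V$ is not even, we obtain the correlators only as limits of case (1).

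\begin{proof}
Let $\cP$ be the polydisc of parameters $(s,t)$ in which $s_1$ and the nonzero coefficients of the given $V$ vary. In Steps 1 and 2 we work on an open subset $\cP_0$. On it all these coefficients and the $t_i$ are nonzero, and $t$ is small depending on $s$.

\smallskip\noindent\emph{Step 1: the curve.}
The branch $z(\lambda)\sim s_1/2\lambda$ maps $\Delta$ injectively onto a region disjoint from its negative. Choose a smaller disc $\Delta_0$ containing the $E_i$ and the $\lambda_j$. Let $O$ be the complement in the $z$-sphere of small neighbourhoods of $\pm z(\Delta_0)$.

In Section~\ref{sect:local}, add to $\nu$ the points $z(E_i)$ with multiplicities $t_i/\hbar$. This replaces $\omega_{g,n}$ by $\omega^t_{g,n}$ in \eqref{eq:extract}. Consider a term of $\log M$ of genus $g$, with $k\ge1$ special vertices and $n$ boundaries coloured by the $z_j$. Since $\phi_a-\phi_b=O(\hbar L)$, it has order $\hbar^{2g-2+n+2k}$. We may therefore redefine $\cG$ by
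\[
\cK=e^{LX}(1+L\cG),\qquad X=x+O(t),\qquad \cG=O(\hbar),
\]
and the coefficients of $\cG$ are again polynomial in $L$. Put $Y=z^2$.

At a fixed order in $\hbar$, a graph with $l$ unmarked boundaries has at most $3l+O(1)$ edges. So these series converge on $O$ for small $t$, with a radius independent of the order. The coefficients of $\cG$ have poles in $O$ only at $0$ and $\infty$. From $\partial_a\phi_a(\tau)=2\tau/(a^2-\tau^2)$ we see that $X-x$ is odd in $z$. It is $O(z^{-3})$ at $\infty$, and its only possible pole in $O$ is a simple one at $0$. In particular, $X$ and $Y$ satisfy \eqref{eq:sym}.

Define $\psi$, close to the identity, by $X\circ\psi=x$. The Lagrange inversion formula says that
\[
\cD_x\bigl(e^{L(X-x)}\eta\bigr)=\psi^*\cD_X\eta .
\]
Apply this to \eqref{eq:Edx}, on an annulus in $O$ surrounding $z(\Delta_0)$. We find that \eqref{eq:Edx} holds there with $X$ in place of $x$, provided that $\cE$ is evaluated at $\lambda=X(z)$. Its leading order gives $\omega^t_{0,1}=Y\,dX$. Propositions~\ref{prop:dual} and \ref{prop:twist} follow as before, for $(X,Y)$.

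Glue a disc of the $\lambda$-plane to $O$ along this annulus, by $\lambda=X(z)$. Glue a second copy along the opposite annulus, by $\lambda=X(-z)$. We call these the inner disc and the mirror disc. The result is a sphere with an involution $\iota$, whose fixed points are $z=0,\infty$.

On the inner disc, $X=\lambda$, and $Y=\omega^t_{0,1}/d\lambda$ has simple poles at the $E_i$ with residues $-t_i$. Both functions extend to the mirror disc by \eqref{eq:sym}. Choose the coordinate $\xi$ which vanishes at $z=\infty$ and satisfies $X\sim\xi$ at $z=0$. Then $\iota^*\xi=-\xi$, and the poles just described force \eqref{eq:XY} and \eqref{eq:params}. As $t\to0$, the gluing maps tend to the undeformed ones and $\xi\to s_1/2z$. So this is the solution given by the implicit function theorem.

\smallskip\noindent\emph{Step 2: continuation in one variable.}
Let $2g-1+n>0$. On the inner disc, $\omega^t_{g,n+1}$ is holomorphic, and $\WW$ has poles only at the $E_i$ and $\lambda_j$. Proposition~\ref{prop:dual} continues $\WW$ to $O$. The identity $\iota^*\WW=-\WW^1$ and formula \eqref{eq:Wc} continue it to the mirror disc.

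Thus (iii) holds. In both regions, $e^{wY}\WW$ is obtained by applying $\cD_{\pm X}$ to a form which is holomorphic at the zeros of $dX$. So (ii) holds as well. The possible poles of $\omega^t_{g,n+1}$ are the zeros of $dX$, the points $-\xi_j$ and $-\varepsilon_i$, and $z=0,\infty$. We exclude the last two kinds.

By Lemma~\ref{lem:prune}, the Taylor coefficients of $\omega^t_{g,n+1}$ in $t$, taken at fixed $\lambda$, are holomorphic at $z=0,\infty$. The function $X/x$ is holomorphic and close to $1$ at both points. Hence $\psi$ is a holomorphic change of coordinate there, and the same holds at fixed $z$. The negative Laurent coefficients therefore vanish to all orders in $t$, and so they vanish.

At $-\varepsilon_i$ it suffices, by (iii), to show that $\cR^1$ is holomorphic at $\epsilon=\lambda-E_i=0$. We may assume that $\delta=\deg\Theta\ge2$. The singular part of $\log(e^{-wY}\cE)$ at this point is a power series in $w/\epsilon$. So $[w^k]\WW$ has a pole of order at most $k+1$.

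The coefficient $[L^r]\cA_1$ has degree at most $r(\delta-1)$ in $Y$ and $\partial_w$ together. The exponent of $\cA_1(1)$ is divisible by $L^3$, so $[L^{r+1}]\cA_1(1)$ is zero or has degree less than $r(\delta-1)$ in $Y$. Hence the coefficient of $L^r$ in the argument of $\cD_{X_1}$ in \eqref{eq:R} has, at $w=0$, a pole of order at most $r(\delta-1)+1$. It vanishes for $r=0$.

Now $X_1=X-\Theta'(Y)$ has a pole of order $\delta-1$. Each application of $d\frac1{dX_1}$ therefore lowers the order by $\delta-1$. So $\cR^1$ is an exact form with at most a simple pole, and is holomorphic.

Finally, the coefficient of $\hbar$ in $\cG$ does not depend on $L$. Thus $\omega^t_{0,2}$ has no pole at the zeros of $dX$ in $O$. It has none at $z=0,\infty$, by the argument above. It is odd by Proposition~\ref{prop:twist}, and its only pole on the inner disc is the diagonal one. So it is given by \eqref{eq:initial}.

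\smallskip\noindent\emph{Step 3: continuation in the parameters.}
Write
\[
dX=\frac{\Pi(\xi)\,d\xi}{\xi^{d-1}\prod(\xi+\varepsilon_i)^\delta},
\]
with $\delta=0$ if $V$ is odd. The polynomial $\Pi$ is monic, with coefficients holomorphic on $\cP$. For $N$ large, depending only on $(g,n)$, consider
\[
\prod_{i=0}^n\Pi(\xi_i)^N\prod_{i<j}(\xi_i+\xi_j)^N\;\frac{\omega^t_{g,n+1}}{d\xi_0\cdots d\xi_n}.
\]
This function is holomorphic for $\xi_i$ near $E_1$ and all parameters in $\cP$. By Step 2, on $\cP_0$ it is a polynomial in $\xi_0$ of degree at most $N(n+\deg\Pi)-2$. The same then holds on $\cP$, and by symmetry in every variable.

So $\omega^t_{g,n+1}$ is rational for all parameters. This proves (i) if $\alpha\ne0$. If $V$ is even, it proves (i) with a possible further pole at $\xi_i=0$. The identities \eqref{eq:initial} and (iii) extend from $\cP_0$ by analyticity.

For (ii), let $\beta$ be a simple zero of $dX$ at some parameter value. It lies on an irreducible component of the hypersurface $\{\Pi=0\}\subset\cP\times\mathbb C$. This component is finite over $\cP$, so it has an open piece over $\cP_0$. Consider the dense connected open part of it where the zero is simple and differs from $0$, $\pm\varepsilon_i$ and $\pm\xi_j$. There the residues in (ii) are holomorphic. They vanish over $\cP_0$, and hence everywhere.

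Lemma~\ref{lem:abstract} now proves (1). It also proves (2), up to the principal part at $0$.

\smallskip\noindent\emph{Step 4: even potentials.}
In this case the odd part of $V$ is $s_1z$ throughout $\cP$. It remains to show that $\omega^t_{g,n+1}+\cR^{1/2}_{g,n+1}$ is holomorphic at $\xi=0$.

Fix a small circle $\gamma$ around $\xi=0$. Inside $\gamma$, the odd part $X_{1/2}$ of $X$ is holomorphic, with derivative $1+O(s)$. On $\cP_0$, the interior of $\gamma$ lies in $O$. There, by Proposition~\ref{prop:twist}, the forms in question are generated by $-\cD_{X_{1/2}}(\cG_{1/2}\,dY)$, where
\[
e^{LX_{1/2}}(1+L\cG_{1/2})=e^{s_1(a-b)/\hbar}\,\frac{(a+b)^2}{4ab}\,M(a,b).
\]
Their only possible pole inside $\gamma$ is at $z=\infty$.

Take the logarithm of $1+L\cG_{1/2}$. The three factors on the right contribute to its coefficient of $L^k$ as follows:
\[
O(z^{1-2k})\ \text{with }k\ge3,\qquad O(z^{-2k})\ \text{with }k\ge2,\qquad O(z^{-2k-1})\ \text{with }k\ge1 .
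\]
Each of these is $O(z^{-k-2})$. Hence $[L^r]\cG_{1/2}\,dY=O(z^{-r-2})\,dz$. Since $X_{1/2}\sim s_1/2z$, each application of $d\frac1{dX_{1/2}}$ costs one power of $z$. So the forms are $O(z^{-2})\,dz$, that is, holomorphic at $z=\infty$.

It follows that on $\cP_0$,
\[
\oint_\gamma\xi^k\bigl(\omega^t_{g,n+1}+\cR^{1/2}_{g,n+1}\bigr)=0\qquad(k\ge0).
\]
For small $s$, the zeros of $\Pi$ stay close to $0$ and the $-E_i$, and so avoid $\gamma$. These integrals are therefore holomorphic on $\cP$, and they vanish identically. Setting $s_1=0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDKS1} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{A universal formula for the $x$--$y$ swap in topological recursion}, arXiv:2212.00320.

\bibitem{ABDKS2} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{KP integrability through the $x$--$y$ swap relation}, arXiv:2309.12176.

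\bibitem{ABDKS3} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{Degenerate and irregular topological recursion}, arXiv:2408.02608.

\bibitem{ABDKS4} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{Topological recursion for spin enumeration of hypermaps}, arXiv:2610.20464.

\bibitem{ABC} J. E. Andersen, G. Borot, S. Charbonnier, A. Giacchetto, D. Lewa\'nski and C. Wheeler, \emph{On the Kontsevich geometry of the combinatorial Teichm\"uller space}, arXiv:2010.11806.

\bibitem{Ba} S. Barazer, \emph{Cutting directed ribbon graphs and recursion for volumes of the combinatorial moduli spaces}, arXiv:2112.14218.

\bibitem{BCEG} R. Belliard, S. Charbonnier, B. Eynard and E. Garcia-Failde, \emph{Topological recursion for generalised Kontsevich graphs and $r$-spin intersection numbers}, arXiv:2105.08035.

\bibitem{BC} E. A. Bender and E. R. Canfield, \emph{The asymptotic number of rooted maps on a surface}, J. Combin. Theory Ser. A \textbf{43} (1986), 244--257.

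\bibitem{BCSW} J. Bennett, D. Cochran, B. Safnuk and K. Woskoff, \emph{Topological recursion for symplectic volumes of moduli spaces of curves}, arXiv:1010.1747.

\bibitem{BS} G. Borot and S. Shadrin, \emph{Blobbed topological recursion: properties and applications}, arXiv:1502.00981.

\bibitem{BW} G. Borot and R. Wulkenhaar, \emph{A note on BKP for the Kontsevich matrix model with arbitrary potential}, arXiv:2306.01501.

\bibitem{BHW} J. Branahl, A. Hock and R. Wulkenhaar, \emph{Blobbed topological recursion of the quartic Kontsevich model I: Loop equations and conjectures}, arXiv:2008.12201.

\bibitem{BDKS} B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{Symplectic duality for topological recursion}, arXiv:2206.14792.

\bibitem{CGGO} N. K. Chidambaram, E. Garcia-Failde, A. Giacchetto and K. Osuga, \emph{Refined lattice point counting on the moduli space of Klein surfaces}, arXiv:2605.09526.

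\bibitem{DFIZ} P. Di Francesco, C. Itzykson and J.-B. Zuber, \emph{Polynomial averages in the Kontsevich model}, Comm. Math. Phys. \textbf{151} (1993), 193--219.

\bibitem{DGY} E. Duryev, \'E. Goujard and I. Yakovlev, \emph{Volumes of odd strata of quadratic differentials}, arXiv:2502.13121.

\bibitem{EO} B. Eynard and N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem{GKL} A. Giacchetto, R. Kramer and D. Lewa\'nski, \emph{A new spin on Hurwitz theory and ELSV via theta characteristics}, arXiv:2104.05697.

\bibitem{GHW} H. Grosse, A. Hock and R. Wulkenhaar, \emph{Solution of all quartic matrix models}, arXiv:1906.04600.

\bibitem{HLW} A. Hock, J. Lindner and R. Wulkenhaar, \emph{Universal $x$-$y$ duality in equivariant topological recursion and quartic Kontsevich model}, arXiv:2611.08018.

\bibitem{HW0} A. Hock and R. Wulkenhaar, \emph{Blobbed topological recursion of the quartic Kontsevich model II: Genus=0}, arXiv:2103.13271.

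\bibitem{HW1} A. Hock and R. Wulkenhaar, \emph{Blobbed topological recursion from extended loop equations}, arXiv:2301.04068.

\bibitem{IZ} C. Itzykson and J.-B. Zuber, \emph{The planar approximation. II}, J. Math. Phys. \textbf{21} (1980), 411--421.

\bibitem{Ko} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\end{thebibliography}

\end{document}
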